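\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\vec{\omega}}

\begin{document}

\title{New exponents for the chromatic number of\\ acyclic subgraphs of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a tournament all of whose acyclic subgraphs are $n$-colorable.
We prove that $n^{14/9-o(1)} \le g(n) \le n^{19/11+o(1)}$.
The previous best exponents, due to Fox, Kwan and Sudakov, were $4/3$ and $9/5$.
Both bounds come from estimates for the clique number of a tournament, which is the least clique number
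of its graph of backward edges over all vertex orderings.
We show that the maximum clique number of an $N$-vertex tournament lies between $N^{5/14-o(1)}$ and $N^{8/19+o(1)}$.
In particular, its order of growth is neither $N^{1/3}$ nor $N^{1/2}$.
\end{abstract}

\section{Introduction}

A {\em tournament} is a finite complete graph in which every edge has been given a direction.
An oriented graph is {\em acyclic} if it contains no directed cycle, and $T_k$ stands for the acyclic, or {\em transitive},
tournament on $k$ vertices. Chromatic numbers always refer to the underlying undirected graph.
We write $[k]=\{1,\ldots,k\}$, and $\log$ is the logarithm in base $2$.

Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{AHSRT} asked how much of the chromatic number of an oriented graph
can be retained by an acyclic subgraph. Their question arose from Burr's conjecture on oriented trees \cite{burr}.
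Nassar and Yuster \cite{NY} began the study of the question for tournaments, and we use their notation.

\begin{definition}
For an oriented graph $G$, the largest chromatic number attained by an acyclic subgraph of $G$ is denoted by $f(G)$.
The largest number of vertices in a tournament $G$ with $f(G) \le n$ is denoted by $g(n)$.
\end{definition}

It was proved in \cite{NY} that $n^{8/7}/4 \le g(n) \le n^2-(2-\frac{1}{\sqrt 2})n+2$, and it was conjectured there that $g(n)=o(n^2)$.
Fox, Kwan and Sudakov \cite{FKS} confirmed the conjecture and obtained
$$
n^{4/3-o(1)} \le g(n) \le n^{9/5+o(1)}\;.
$$
To our knowledge, these are the best bounds so far. We improve both exponents, starting with the upper one.

\begin{theorem}\label{t:upper}
Every tournament $G$ with $N$ vertices has $f(G) \ge N^{11/19-o(1)}$. Hence $g(n) \le n^{19/11+o(1)}$.
\end{theorem}

The proof in \cite{FKS} finds a single subtournament that is close to transitive and works inside it.
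We use their structural lemma repeatedly, and order all of the resulting subtournaments together.

\begin{theorem}\label{t:lower}
For every $N$ there is a tournament $G$ with $N$ vertices and $f(G) \le N^{9/14+o(1)}$. Hence $g(n) \ge n^{14/9-o(1)}$.
\end{theorem}

Theorem \ref{t:lower} also gives a new lower bound in the general question of \cite{AHSRT}: an oriented graph can have
chromatic number $n^{14/9-o(1)}$ while all of its acyclic subgraphs are $n$-colorable.

We derive both theorems from bounds on a second parameter.
Given a linear ordering $\pi$ of the vertices of a tournament $G$, write $u \prec v$ if $u$ precedes $v$.
A set $C$ of vertices is a {\em chain} if $(u,v) \in E(G)$ for all $u \prec v$ in $C$.
Let $\omega_\pi(X)$ be the largest size of a chain contained in $X$.

\begin{definition}
The {\em clique number} of a tournament $G$ is $\dw(G)=\min_\pi \omega_\pi(V(G))$.
The largest clique number of a tournament with $N$ vertices is denoted by $w(N)$.
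\end{definition}

By reversing $\pi$, one sees that this is the clique number studied by Aboulker, Aubian, Charbit and Lopes \cite{AACL}.
Gutowski and Rams \cite{GR} showed that $w(N) \le \sqrt{2N}$ (see also \cite[Lemma 2.1]{NY}),
and the lemmas of \cite{FKS} can be iterated to give $w(N) \le N^{4/9+o(1)}$.
Aboulker et al.\ \cite{pod} recently asked for the asymptotics of $w(N)$. They noted that a construction of
Alon, Pach and Solymosi \cite{APS} gives $w(N) \ge N^{1/3-o(1)}$.

\begin{theorem}\label{t:clique}
$N^{5/14-o(1)} \le w(N) \le N^{8/19+o(1)}$.
\end{theorem}

The constructions in \cite{APS} and \cite{FKS} follow R\"odl and Winkler \cite{RW} and are based on projective planes.
Lemma \ref{l:transfer} below turns the bound from \cite{APS} into $g(n) \ge n^{3/2-o(1)}$, which makes $3/2$ a natural
candidate for the true exponent. Theorem \ref{t:lower} rules it out.
We have not been able to close the remaining gap, between $14/9 \approx 1.556$ and $19/11 \approx 1.727$.

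\begin{problem}
Does $\log g(n)/\log n$ converge, and if so, what is its limit?
\end{problem}

Section 2 proves the upper bound in Theorem \ref{t:clique} and deduces Theorem \ref{t:upper}.
Section 3 proves the lower bound in Theorem \ref{t:clique} and deduces Theorem \ref{t:lower}.

\section{Upper bound for $g(n)$}

For a tournament $G$ and an ordering $\pi$, call an edge $(v,u)$ {\em backward} if $u \prec v$.
The backward edges form an acyclic spanning subgraph $L_\pi(G)$, whose independent sets are exactly the chains.
Every acyclic subgraph of $G$ lies in some $L_\pi(G)$. So $f(G)$ is the maximum, over all $\pi$, of the least number
of chains that partition $V(G)$. In particular,
\begin{equation}\label{e:basic}
f(G) \ge |V(G)|/\dw(G)\;.
\end{equation}
For $X \subseteq V(G)$ we abbreviate $f(G[X])$ and $\dw(G[X])$ to $f(X)$ and $\dw(X)$.
Both are monotone in $X$ and subadditive over partitions of $X$.
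We will often use the following estimate, valid for integers $a \ge 0$ and $z \ge 1$:
\begin{equation}\label{e:moment}
\binom{a}{z}\frac{1}{z!} \le \left(\frac{e^2a}{z^2}\right)^z\;.
\end{equation}

A tournament is {\em $q$-almost-transitive} if it has an ordering in which every vertex is incident with at most $q$ backward edges.
The following is the case we need of Lemma 2.2 of Fox, Kwan and Sudakov \cite{FKS}.

\begin{lemma}[\cite{FKS}]\label{l:fks}
Let $\eps>0$ and let $k$ be sufficiently large. If a tournament with at most $k^3$ vertices contains at least $k!$ copies of $T_k$,
then for some $N' \ge k^{2-\eps}$ it has an $(N'/k^{1-\eps})$-almost-transitive subtournament with $N'$ vertices. \qed
\end{lemma}

\begin{lemma}\label{l:partition}
Let $0<\eps<1$ and let $m$ be a sufficiently large integer. The vertex set of a tournament with at most $m^{19}$ vertices
has a partition $V_0,U_1,\ldots,U_p$ such that $\dw(V_0) \le m^8$, $p \le m^{3+\eps}$, and every $U_i$ has at most $m^{16}$
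vertices and is $2m^8$-almost-transitive.
\end{lemma}
\Proof
Put $k=m^8$. If there are at least $k!$ copies of $T_k$, then Lemma \ref{l:fks}, with $\eps/8$ in place of $\eps$, gives an
$(N'/m^{8-\eps})$-almost-transitive subtournament with $N' \ge m^{16-\eps}$ vertices.
Choose $\lceil m^{16-\eps} \rceil$ of its vertices uniformly at random.
For each vertex $v$ of the subtournament, the number of chosen vertices joined to $v$ by a backward edge is hypergeometric
with mean at most $m^8+1$. By the Chernoff bound (see \cite{JLR}), for some choice all of these numbers are at most $2m^8$.
Let $U_1$ be such a choice, delete it, and repeat.

After at most $m^{3+\eps}$ steps we are left with a set $V_0$ spanning fewer than $k!$ copies of $T_k$.
In a uniformly random ordering of $V_0$, the expected number of chains of size $k$ is less than $1$. Thus $\dw(V_0)<k$.
\qed

\vspace*{10pt}
Our random orderings will move groups of vertices together.
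A {\em schedule of length $r$} on a set of vertices is a partition of the set into {\em pieces}, in which every piece $P$ receives
a {\em time} $x_P$ and a (possibly random) internal ordering. The time $x_P$ is uniform in a prescribed subinterval of $[0,r]$ of length $1$,
and all times and internal orderings are mutually independent.
Listing the pieces by increasing time, each in its internal ordering, produces a random ordering $\pi$.
We say that the schedule is {\em $y$-tame}, where $y \ge 1$, if $\omega_\pi(P) \le y$ always holds for every piece $P$, and
\begin{equation}\label{e:tame}
\Pr[\omega_\pi(A) \ge z] \le 8|A|/z^2
\end{equation}
for every subset $A$ of a piece and every positive integer $z$.

The next lemma bounds the chains in a tame schedule, however the pieces were chosen.
As in the proof of Lemma \ref{l:fks} in \cite{FKS}, a few vertices of a chain are used to confine the others.

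\begin{lemma}\label{l:schedule}
Let $N \ge 4$ and $\Lambda=\lceil 10\log N \rceil$. Let $\pi$ be produced by a $y$-tame schedule of length $r$ on a tournament $G$
with at most $N$ vertices. For every $S \subseteq V(G)$ and every $\ell \ge \Lambda^3(\sqrt{r|S|}+y)$,
$$
\Pr[\omega_\pi(S) \ge \ell] \le N^{-\ell/(4y\Lambda^2)}\;.
$$
\end{lemma}
\Proof
Let $z \le \min\{y,N\}$ be a power of two and put $s=s(z)=\lfloor \ell/(2z\Lambda^2) \rfloor-1$.
Since $\ell/(2z\Lambda^2) \ge \Lambda/2 \ge 10$, we have $s \ge \ell/(4z\Lambda^2)$, and so $sz \ge \Lambda\sqrt{r|S|}/4$.

Fix vertices $v_0,\ldots,v_s$ in distinct pieces, and let $t_0,\ldots,t_s$ be the times of these pieces. For $j \in [s]$ define
$$
S_j=\{v \in S \,:\, (v_i,v) \in E(G) \mbox{ for all } i<j, \mbox{ and } (v,v_i) \in E(G) \mbox{ for all } i \ge j\}\;.
$$
These sets are pairwise disjoint and do not depend on $\pi$.
Call $j$ {\em short} if $t_j-t_{j-1} \le 2r/s$. A piece $P$ containing none of the $v_i$ {\em fits} if, for some short $j$,
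$$
t_{j-1}<x_P<t_j \qquad \mbox{and} \qquad \omega_\pi(P \cap S_j) \ge z\;.
$$
We call $(z,v_0,\ldots,v_s)$ a {\em witness} if $t_0<\cdots<t_s$ and at least $s(\Lambda-1)/2$ pieces fit.

Every chain $C \subseteq S$ with $|C| \ge \ell$ yields a witness. There are at most $\Lambda$ values of $z$, so for one of them
the pieces $P$ with $z \le |C \cap P|<2z$ contain at least $\ell/\Lambda$ vertices of $C$.
The number of these pieces is at least $\ell/(2z\Lambda) \ge s\Lambda+1$. Take $s\Lambda+1$ of them, $P_0,\ldots,P_{s\Lambda}$, in order of time,
and choose $v_j \in C \cap P_{j\Lambda}$. All times lie in $[0,r]$, so at least $s/2$ indices $j$ are short.
If $(j-1)\Lambda<i<j\Lambda$, then $C \cap P_i \subseteq S_j$ because $C$ is a chain. Hence every short $j$ supplies $\Lambda-1$ pieces that fit.

It remains to bound the probability that a fixed tuple is a witness. Condition on values $t_0<\cdots<t_s$.
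The other pieces now fit independently of one another. By (\ref{e:tame}), the number $Z$ of pieces that fit satisfies
$$
\mathbb{E}[Z] \le \sum_P \sum_{j=1}^s \frac{2r}{s} \cdot \frac{8|P \cap S_j|}{z^2} \le \frac{16r|S|}{sz^2} \le \frac{256s}{\Lambda^2} \le s\;.
$$
Therefore $\mathbb{E}[2^Z] \le e^s$, and Markov's inequality gives
$$
\Pr[Z \ge s(\Lambda-1)/2] \le (e\sqrt{2}\,N^{-5})^s \le N^{-4s}\;.
$$
For a given $z$ there are at most $N^{2s}$ tuples, so one of them is a witness with probability at most $N^{-2s}$.
There are at most $N$ values of $z$, and each has $s \ge \ell/(4y\Lambda^2) \ge 1$. The lemma follows.
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:upper} and of the upper bound in Theorem \ref{t:clique}.}\,
Fix $0<\eps<1$, let $m$ be large, and let $G$ be a tournament with $N=m^{19}$ vertices. We show that $\dw(G) \le 5m^{8+2\eps}$.
As $w$ is nondecreasing and $\eps$ is arbitrary, this gives $w(N) \le N^{8/19+o(1)}$ for all $N$.
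Theorem \ref{t:upper} then follows from (\ref{e:basic}).

Take the partition of Lemma \ref{l:partition}. For each $U_i$ fix an ordering $\sigma_i$ showing that it is $2m^8$-almost-transitive.
For $v \in U_i$, let $D(v)$ be the set of vertices of $U_i$ joined to $v$ by an edge that is backward in $\sigma_i$. Thus $|D(v)| \le 2m^8$.
Cut $U_i$ into at most $m^5$ intervals of $\sigma_i$, called {\em blocks}, each of size at most $m^{11}$.
Cut each block into at most $m^2$ intervals, called {\em segments}, each of size at most $m^9$.
Number the blocks of each $U_i$, and the segments of each block, by $1,2,\ldots$ in the order of $\sigma_i$.

From each segment, remove transitive sets of size $m^4$ one after another for as long as possible.
Let $V_1$ be the union of the removed sets and let $V_2=V(G) \setminus (V_0 \cup V_1)$.
We define a schedule of length $m^5$ on each of $V_1$ and $V_2$.
\begin{itemize}
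\item The pieces of $V_1$ are the removed sets. Each is ordered so that all of its edges are backward.
\item The pieces of $V_2$ are the nonempty remainders of the segments. Each is ordered uniformly at random.
\end{itemize}
In both schedules, a piece lying in block number $b$ of some $U_i$ receives a time in $(m^5-b,\,m^5-b+1)$.
So the blocks of each $U_i$ appear in reverse order, and blocks with the same number are shuffled together.

Both schedules are $m^4$-tame. In $V_1$, a chain has at most one vertex in each piece.
In $V_2$, no piece contains a transitive set of size $m^4$, and (\ref{e:tame}) follows from (\ref{e:moment}) when $e^2|A| \le z^2$ and is trivial otherwise.

Let $W$ be either $V_1$ or $V_2$, and let $\pi$ be its random ordering. From now on, all vertex sets are understood to be intersected with $W$.
We claim that the following hold with probability $1-o(1)$ as $m \to \infty$.
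\begin{itemize}
\item[(a)] If $F$ has at most one vertex in each $U_i$, then $\omega_\pi(\bigcup_{v \in F}D(v)) \le m^{8+\eps}$.
\item[(b)] Every block $B$ has $\omega_\pi(B) \le m^{5+\eps}$.
\end{itemize}
Suppose that they hold, and let $C$ be a chain. For each $U_i$ that meets $C$, let $v$ be the first vertex of $C \cap U_i$ in $\pi$.
If $u \in C \cap U_i$ lies outside the block of $v$, then it lies in a block with a smaller number. As $(v,u) \in E(G)$, we get $u \in D(v)$.
So $C$ is covered by at most $p$ blocks and one set as in (a), whence $|C| \le 2m^{8+2\eps}$.
This yields $\dw(G) \le \dw(V_0)+\dw(V_1)+\dw(V_2) \le 5m^{8+2\eps}$, as required.

To prove (a), note that each union has at most $2m^{11+\eps}$ vertices.
By Lemma \ref{l:schedule} with $r=m^5$, $y=m^4$ and $\ell=m^{8+\eps}$, it violates (a) with probability at most $N^{-m^{4+\eps}/(4\Lambda^2)}$.
There are at most $(N+1)^{m^{3+\eps}}$ sets $F$, so the union bound applies.

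Next we prove (b) for $W=V_2$. A block $B$ has at most $m^2$ pieces, one for each nonempty segment, and they appear in uniformly random order.
By (\ref{e:moment}), the probability that some $3m$ of them appear with increasing segment numbers is at most $(e^2/9)^{3m}$.
After a translation of time, the schedule restricted to $B$ has length $1$. So by Lemma \ref{l:schedule}, for each $v \in B$ the inequality
$\omega_\pi(D(v) \cap B) \le m^{4+\eps/2}$ fails with probability $o(1/N)$.
With probability $1-o(1)$, neither kind of failure occurs for any $B$ and $v$.

Now let $C \subseteq B$ be a chain. List the pieces that meet $C$ in order of time, and call such a piece a {\em record}
if its segment number exceeds all earlier ones on the list. There are fewer than $3m$ records. Select a vertex of $C$ from each.
If $u \in C$ is not in a record, then some selected vertex $v \prec u$ has a larger segment number than $u$, and therefore $u \in D(v)$. Hence
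$$
|C| \le 3m\,(m^4+m^{4+\eps/2}) \le m^{5+\eps}\;.
$$

Finally we prove (b) for $W=V_1$. Divide the time interval of a block $B$ into $m^2$ consecutive {\em periods} of equal length.
A piece, and each of its vertices, belongs to the period containing its time.
A segment has at most $m^5$ pieces. By the Chernoff bound, with probability $1-o(1)$ no segment of any block has more than $2m^3$ pieces in one period.
A given set of $z$ vertices of $B$ is a chain lying in a given period with probability at most $m^{-2z}/z!$,
since it cannot be a chain unless its vertices lie in distinct pieces.
By (\ref{e:moment}) with $z=4m^3$, the probability that $D(v) \cap B$ contains such a chain is at most $(e^2/8)^{4m^3}$.
So with probability $1-o(1)$ this happens for no block $B$, vertex $v \in B$ and period.

Let $C \subseteq B$ be a chain. For $0 \le j \le m^2$, let $h_j$ be the largest segment number of a vertex of $C$ in the first $j$ periods,
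with $h_j=1$ if there is no such vertex. A vertex of $C$ in period $j$ has segment number at most $h_j$.
Those with segment number less than $h_{j-1}$ all lie in $D(v)$, where $v$ is a vertex that attains $h_{j-1}$, so there are at most $4m^3$ of them.
The others lie in $h_j-h_{j-1}+1$ segments, each of which contributes at most $2m^3$ vertices. Therefore
$$
|C| \le \sum_{j=1}^{m^2}\left(4m^3+2m^3(h_j-h_{j-1}+1)\right) \le 8m^5 \le m^{5+\eps}\;.
$$
This proves (b) and completes the proof.
\qed

\section{Lower bound for $g(n)$}

We first show that, for the extremal problem, (\ref{e:basic}) loses only a polylogarithmic factor.

\begin{lemma}\label{l:transfer}
For every $N$ there is a tournament $G$ with $N$ vertices such that $f(G) \le 4N(1+\ln N)^2/w(N)$.
\end{lemma}
\Proof
Put $H=1+\ln N$ and $w=w(N)$, and let $T$ be a tournament with $N$ vertices and $\dw(T)=w$.
We claim that some nonempty $U \subseteq V(T)$ satisfies
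$$
\dw(X) \ge \frac{w|X|}{H|U|} \qquad \mbox{for all } X \subseteq U\;.
$$
If not, start with $U_1=V(T)$, choose $X_i \subseteq U_i$ violating the inequality for $U_i$, and set $U_{i+1}=U_i \setminus X_i$, until no vertex is left.
Since $\sum_i |X_i|/|U_i| \le \sum_{j=1}^N 1/j \le H$, we obtain $\dw(T) \le \sum_i \dw(X_i)<w$, a contradiction.

Put $a=H|U|/w$. Taking $X$ to be a single vertex shows that $a \ge 1$. Given any ordering of $U$, repeatedly delete a largest chain.
Each step deletes at least a $1/a$ fraction of the remaining vertices, so none is left after $\lceil aH \rceil \le 2aH$ steps.
Thus $f(U) \le 2H^2|U|/w$. Take $\lceil N/|U| \rceil \le 2N/|U|$ disjoint copies of $T[U]$, orient the edges between them arbitrarily,
and keep $N$ of the vertices. By subadditivity, the resulting tournament is as required.
\qed

\vspace*{10pt}
Our tournament with large clique number is assembled from copies of the tournament in the next lemma.
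As in \cite{RW,APS,FKS}, its edges follow independent random orders on a family of overlapping sets.
Here a pair of vertices may lie in several of the sets, and an auxiliary tournament decides which order it follows.
For this we need a theorem of Erd\H{o}s \cite{erdos}: for every $K$ there is a tournament in which, for every set $W$ of at most $2K$ vertices,
some vertex outside $W$ sends an edge to each vertex of $W$.

\begin{lemma}\label{l:block}
For every $0<\eps<1$ there is an integer $d$ such that the following holds for all sufficiently large integers $m$.
There are a tournament $B$ with $m^9$ vertices and maps $a_1,\ldots,a_d:V(B) \to [m^5]$, each taking every value at most $2m^4$ times,
such that for every ordering $\pi$ of $V(B)$ and every $X \subseteq V(B)$:
\begin{itemize}
\item[(i)] $X$ can be partitioned into at most $m^{\eps}\sqrt{m^3|X|}$ chains;
\item[(ii)] if $|X| \ge m^5$, then the average of $\omega_\pi(X \cap a_j^{-1}(a))$ over all $(j,a) \in [d] \times [m^5]$
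is at least $m^{-\eps}\sqrt{|X|/m^5}$.
\end{itemize}
\end{lemma}
\Proof
Put $\delta=\eps/2$ and $K=\lceil 21/\delta \rceil$. Let $R$ be a tournament given by the theorem of Erd\H{o}s for this $K$, and let $[d]$ be its vertex set.
For each of $m^9$ vertices $v$ and each $j \in [d]$, choose $a_j(v) \in [m^5]$ and $\tau_j(v) \in (0,1]$ uniformly, all choices being independent.
Let $b_j(v)$ be the residue of $a_j(v)$ modulo $m^3$.
By the Chernoff bound, with probability $1-o(1)$ no $a_j$ takes a value more than $2m^4$ times.

For distinct vertices $u,v$ let $A(u,v)=\{j : b_j(u)=b_j(v)\}$. At most one $j \in A(u,v)$ sends an edge of $R$ to every other element of $A(u,v)$.
If such a $j$ exists, direct the edge between $u$ and $v$ toward the vertex with the larger value of $\tau_j$. Otherwise direct it arbitrarily.
This defines $B$.

Fix $q \in \{m^3,m^5\}$. Let $c_j=b_j$ if $q=m^3$, and let $c_j=a_j$ if $q=m^5$. In both cases $c_j(u)=c_j(v)$ implies $j \in A(u,v)$.
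Fix also a set $X$ of $s \ge q$ vertices together with an ordering of $X$. Put $t=\lceil m^\delta\sqrt{s/q}\, \rceil$.
Cut $X$ into $t$ consecutive {\em rows} of size at most $\lceil s/t \rceil$, and let $\rho(v) \in [t]$ be the number of the row of $v$.
The {\em $j$-type} of $v \in X$ is the pair
$$
\left(c_j(v),\ \lceil t\,\tau_j(v) \rceil-\rho(v)\right)\;.
$$
It is uniformly distributed on a set of $qt$ values.
We say that $(j,j)$ is a {\em conflict} of $v$ if some $u \prec v$ in the same row has the same $j$-type as $v$.
For $l \ne j$, we say that $(j,l)$ is a {\em conflict} of $v$ if some $u \prec v$ in $X$ has the same $j$-type as $v$ and has $b_l(u)=b_l(v)$.
Call $v$ {\em bad} if it has $K$ conflicts of which no two share an index.

Expose the random values one vertex at a time, in the order of $X$. Whatever the values of the vertices before $v$, the probabilities that
$(j,j)$ and $(j,l)$ are conflicts of $v$ are at most
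$$
\frac{s}{t} \cdot \frac{1}{qt} \le m^{-2\delta} \qquad \mbox{and} \qquad
\frac{s}{qt\,m^3} \le \frac{\sqrt{s/q}}{m^{3+\delta}} \le m^{-\delta}\;,
$$
respectively. The last step uses $s/q \le m^6$. Pairs with no common index depend on disjoint sets of the random values of $v$.
So the conditional probability that $v$ is bad is at most $d^{2K}m^{-\delta K} \le m^{-20}$.
It follows that at least half of $X$ is bad with probability at most $2^sm^{-10s}$.
There are two values of $q$ and at most $m^{9s}$ ordered sets of size $s$, and $2\sum_{s \ge 1}(2/m)^s=o(1)$.
We may therefore fix an outcome in which the maps $a_j$ are as required and, for both values of $q$ and every ordered set $X$ with $|X| \ge q$,
at least half of $X$ is not bad.

Consider such $q$ and $X$, and let $v \in X$ be a vertex that is not bad.
Take a maximal family of conflicts of $v$ of which no two share an index, and let $W$ be the set of indices that they use.
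Then $|W| \le 2K$, and every conflict of $v$ has an index in $W$. Choose $j=j(v) \notin W$ that sends an edge of $R$ to every element of $W$.
Then $(j,j)$ is not a conflict of $v$, and every conflict $(j,l)$ of $v$ is an edge of $R$.

The second coordinate of a type has fewer than $2t$ possible values. By the pigeonhole principle there are $j \in [d]$ and $Y \subseteq X$ with
\begin{equation}\label{e:Y}
|Y| \ge \frac{s}{4dt} \ge \frac{\sqrt{qs}}{8dm^\delta}
\end{equation}
such that every $v \in Y$ is not bad and has $j(v)=j$, and the $j$-types of the vertices of $Y$ have the same second coordinate.

We claim that the vertices of $Y$ with a given value of $c_j$ form a chain. Let $u \prec v$ be two of them. They have the same $j$-type.
As $(j,j)$ is not a conflict of $v$, we have $\rho(u)<\rho(v)$, and hence $\tau_j(u)<\tau_j(v)$.
Moreover $j \in A(u,v)$, and for any other $l \in A(u,v)$ the pair $(j,l)$ is a conflict of $v$, hence an edge of $R$.
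So the edge between $u$ and $v$ was directed by $\tau_j$, and $(u,v) \in E(B)$, as claimed.

For $q=m^5$, the claim and (\ref{e:Y}) show that the average in (ii) is at least $|Y|/(dq) \ge \sqrt{s/q}/(8d^2m^\delta)$. This proves (ii).
For $q=m^3$, they show that $X$ contains a chain of size at least $|Y|/q \ge \sqrt{|X|}/Q$, where $Q=8dm^{3/2+\delta}$.
This conclusion is trivially true when $|X|<m^3$ as well. Deleting such a chain decreases $\sqrt{|X|}$ by at least $1/(2Q)$.
Repeated deletion therefore partitions $X$ into at most $2Q\sqrt{|X|}$ chains, which proves (i).
\qed

\vspace*{10pt}
Fix $0<\eps<1$, let $m$ be large, and put
$$
k=m^5\;, \qquad M=\lceil m^{4+2\eps} \rceil\;.
$$
Let $B_1,\ldots,B_k$ be the vertex sets of disjoint copies of $B$, each carrying the maps $a_1,\ldots,a_d$.
We complete these copies to a tournament $G_m$ with $m^{14}$ vertices. Let $u \in B_i$ and $v \in B_{i'}$ with $i<i'$.
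If $a_j(u)=a_j(v)$ for some $j$, then $(v,u)$ is an edge, and we call it {\em reversed}. Otherwise $(u,v)$ is an edge.
The idea of reversing the edges between equally labeled vertices comes from the construction in \cite{NY}.

The next lemma says that either the reversed edges produce a long chain, or the ordering has enough structure for the other edges to be used.
Its proof is a weighted form of the usual labeling proof of the Erd\H{o}s--Szekeres theorem \cite{ES,seidenberg}.

\begin{lemma}\label{l:levels}
Let $\pi$ be an ordering of $G_m$ in which every chain has at most $m^{5-\eps}$ vertices.
Then each vertex $v$ can be given a level $\lambda(v) \in [2k]$ and a color $\gamma(v) \in [M]$ such that:
\begin{itemize}
\item[(a)] the vertices of any $B_i$ with a given level and a given color form a chain;
\item[(b)] if $u \in B_i$, $v \in B_{i'}$, $i<i'$ and $\lambda(u) \le \lambda(v)$, then $u \prec v$.
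\end{itemize}
\end{lemma}
\Proof
A {\em descent} is a sequence $X_1,\ldots,X_b$ of nonempty sets, where $b \ge 0$, such that $X_h \subseteq B_{i_h}$ with $i_1>\cdots>i_b$,
and all of $X_h$ precedes all of $X_{h+1}$ in $\pi$. Its {\em weight} is $\sum_h \lceil \sqrt{|X_h|/k}\, \rceil$.

Given a descent and a pair $(j,a)$, take a largest chain in each set $X_h \cap a_j^{-1}(a)$.
All edges between these chains are reversed, so their union is a chain. Averaging over $(j,a)$ and using Lemma \ref{l:block}(ii), we get
$$
m^{-\eps}\sum_{h \,:\, |X_h| \ge k}\sqrt{|X_h|/k} \le m^{5-\eps}\;.
$$
Since $b \le k$, every descent has weight at most $2k$.

For $v \in B_i$, consider the descents that use no vertex later than $v$ in $\pi$.
Let $\phi^+(v)$ be the largest weight of such a descent within $B_i \cup \cdots \cup B_k$,
and let $\phi^-(v)$ be the largest weight of one within $B_{i+1} \cup \cdots \cup B_k$.
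If a nonempty set $Y \subseteq B_i$ has first vertex $u$ and last vertex $v$, then $Y$ can be appended to a descent attaining $\phi^-(u)$. Thus
\begin{equation}\label{e:append}
\phi^+(v) \ge \phi^-(u)+\lceil \sqrt{|Y|/k}\, \rceil\;.
\end{equation}
In particular, $J(v)=\{\phi^-(v)+1,\ldots,\phi^+(v)\}$ is a nonempty subinterval of $[2k]$. We will choose $\lambda(v) \in J(v)$.
This alone guarantees (b): if $u \in B_i$, $v \in B_{i'}$, $i<i'$ and $v \prec u$, then $\lambda(v) \le \phi^+(v) \le \phi^-(u)<\lambda(u)$.

A {\em dyadic interval} is a set $\{x2^h+1,\ldots,(x+1)2^h\}$ with integers $x,h \ge 0$.
Let $I(v)$ be a longest dyadic interval contained in $J(v)$, so that $|J(v)|<4|I(v)|$.
Fix $i$ and a dyadic interval $I$ for which $Y=\{v \in B_i : I(v)=I\}$ is nonempty, and let $u$ and $v$ be the first and last vertices of $Y$.
The intervals $J(u)$ and $J(v)$ intersect, so (\ref{e:append}) gives
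$$
\sqrt{|Y|/k} \le \phi^+(v)-\phi^-(u) \le |J(u)|+|J(v)| < 8|I|\;.
$$
By Lemma \ref{l:block}(i), we can partition $Y$ into at most $8m^{4+\eps}|I|$ chains.
Assign each of these chains, with all of its vertices, to a level in $I$, using no level for more than $\lceil 8m^{4+\eps} \rceil$ of them.
Do this for every $I$. A level lies in at most $1+\log(2k)$ dyadic subintervals of $[2k]$, so altogether it receives at most $M$ chains from $B_i$.
Giving these chains distinct colors yields (a).
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:lower} and of the lower bound in Theorem \ref{t:clique}.}\,
We show that $\dw(G_m) \ge m^{5-3\eps}$. As $G_m$ has $m^{14}$ vertices, $w$ is nondecreasing and $\eps$ is arbitrary,
this gives $w(N) \ge N^{5/14-o(1)}$ for all $N$. Theorem \ref{t:lower} then follows from Lemma \ref{l:transfer}.

Let $\pi$ be any ordering of $G_m$. We may assume that every chain has at most $m^{5-\eps}$ vertices, and take the levels and colors of Lemma \ref{l:levels}.
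Choose real numbers $\alpha \in [-k,2k]$ and $\beta \in [0,1]$, and colors $\gamma_1,\ldots,\gamma_k \in [M]$, all uniformly and independently. Let
$$
S=\bigcup_{i=1}^k\ \{v \in B_i \,:\, \lambda(v)=\lceil \alpha+\beta i \rceil \mbox{ and } \gamma(v)=\gamma_i\}\;.
$$
Each set $S \cap B_i$ is a chain by Lemma \ref{l:levels}(a). Since $\lceil \alpha+\beta i \rceil$ is nondecreasing in $i$, Lemma \ref{l:levels}(b) shows that
all of $S \cap B_i$ precedes all of $S \cap B_{i'}$ whenever $i<i'$.
So deleting one endpoint of every reversed edge inside $S$ leaves a chain.

Let $v \in B_i$. For each $\beta$, the condition $\lambda(v)=\lceil \alpha+\beta i \rceil$ says that $\alpha$ lies in a certain subinterval of $[-k,2k]$ of length $1$.
Hence $\Pr[v \in S]=1/(3kM)$ and
$$
\mathbb{E}[|S|]=\frac{m^9}{3M}\;.
$$
Now let $u \in B_i$ and $v \in B_{i'}$ with $i<i'$. If both lie in $S$, then $\beta(i'-i)$ differs from $\lambda(v)-\lambda(u)$ by less than $1$.
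This confines $\beta$ to an interval of length $2/(i'-i)$, and so
$$
\Pr[u,v \in S] \le \frac{2}{i'-i} \cdot \frac{1}{3kM^2}\;.
$$
There are at most $m^9 \cdot d \cdot 2m^4$ reversed edges between $B_i$ and $B_{i'}$, and $\sum_{i<i'}1/(i'-i) \le k(1+\ln k)$.
So for large $m$ the expected number of reversed edges inside $S$ is at most
$$
\frac{4dm^{13}(1+\ln k)}{3M^2} \le \frac{m^9}{6M}\;.
$$
For some outcome, the chain left after the deletions therefore has at least $m^9/(6M) \ge m^{5-3\eps}$ vertices.
\qed

\end{document}
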